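\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\longto}{\longrightarrow}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}

\title[The homology of $TC(MU)$ and $TC(BP)$]
{The homology of topological cyclic homology of complex cobordism
and the Brown--Peterson spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We calculate the mod~$p$ homology groups of $TC(MU)$ and $TC(BP)$, at all
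primes, as the cohomology of an explicit two-term complex of finite type
modules over the Steenrod algebra. Their image in the homology of $THH$
consists of the closed unstable differential forms on which the Cartier
operator equals the top Steenrod operation. The same complex gives the
$E_2$-term of a multiplicative spectral sequence converging to
$\pi_* TC(MU)$, and the homology of $K(MU)$ relative to $K(S)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, $H = H\bF_p$, $\cA$ the Steenrod algebra and $\bT$ the
circle group. We write $H_*$ for mod~$p$ homology, and implicitly complete
$TC$ and algebraic $K$-theory at~$p$. For a connective ring spectrum~$R$,
the spectrum $TC(R)$ is the equalizer of two maps
$\can, \varphi \colon THH(R)^{h\bT} \to THH(R)^{t\bT}$, see~\cite{NS18}.
The continuous homology groups of their source and target are
$$
T^- = \pi_* (H \wedge THH(R))^{h\bT}
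\qquad\text{and}\qquad
T = \pi_* (H \wedge THH(R))^{t\bT} \,.
$$
Since $H \wedge TC(R) \simeq TC(H \wedge THH(R))$ by
\cite[Thm.~2.7]{CMM21}, there is a long exact sequence of right
$\cA$-modules
\begin{equation} \label{eq:les}
\dots \overset{\partial}\longto H_* TC(R) \longto T^-
\xrightarrow{\can - \varphi} T
\overset{\partial}\longto H_{*-1} TC(R) \longto \dots \,.
\end{equation}
In this paper we determine $T^-$, $\can$ and $\varphi$ for $R = MU$, and
deduce the groups $H_* TC(MU)$.

We say that a connective $E_3$ ring spectrum $R$ is \emph{polynomial} if
$H_*(R; \bZ_{(p)})$ is a polynomial $\bZ_{(p)}$-algebra on generators of
positive even degree, with finitely many in each degree. Our arguments
apply to all such~$R$. They include $MU$ and its smash powers, $MSU$,
$MSp$, and $BP$ \cite{BM13}.

For polynomial $R$, the algebra $\Omega = H_* THH(R)$, with the
$\sigma$-operator given by the circle action, is the de Rham complex of
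$H_*(R)$. A $j$-form in degree $2w+j$ has \emph{weight}~$w$. Let
$Z \subset \Omega$ be the closed forms and $C \colon Z \to \Omega$ the
Cartier operator. Let $P^r_*$ be the dual of $P^r$, meaning $Sq^{2r}$ when
$p=2$. We call a form $x$ of weight~$w$ \emph{unstable} if $P^r_*(x) = 0$
for $pr > w$, and set $V(x) = P^{w/p}_*(x)$. Both $C$ and $V$ are zero in
weights not divisible by~$p$.

Let $Q$ be spanned by symbols $t^k[x]$ of degree $|x| - 2k$, linear in~$x$,
where $x$ is a form of weight~$w$ and $k \in \bZ$, subject to $t^k[x] = 0$
for $k > -(p-1)w$. It is bounded below and of finite type. We will see
that the formulas
\begin{equation} \label{eq:action}
\begin{aligned}
P^r_*(t^k[x]) &= \sum_j \binom{-1-k-r(p-1)}{r-pj} \,
	t^{k+(r-j)(p-1)} [P^j_* x] \\
\beta_*(t^k[x]) &= - t^{k+1} [\sigma x]
\end{aligned}
\end{equation}
of Lun{\o}e-Nielsen and Rognes \cite{LNR26} make $Q$ a right
$\cA$-module. We abbreviate $\tau = -t^{-(p-1)}$.

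\begin{theorem} \label{thm:main}
Let $R$ be polynomial. The homomorphism $\Psi \colon Z \to Q$ given in
weight~$w$ by
$$
\Psi(z) = \tau^{w/p} [Cz] - \sum_{pr \ge w} \tau^r [P^r_* z]
$$
is $\cA$-linear. Its kernel is the algebra $W$ spanned by the closed
unstable forms $z$ with $Cz = Vz$. There is a natural short exact
sequence of right $\cA$-modules
$$
0 \to \Sigma^{-1} \cok(\Psi) \overset{\partial}\longto H_* TC(R)
\longto W \to 0 \,.
$$
The right hand map is the algebra homomorphism induced by
$TC(R) \to THH(R)$. Its kernel is a square-zero ideal, on which $z \in W$
acts through multiplication by $\sum_r \tau^r [P^r_* z]$.
\end{theorem}

The multiplication of symbols is given in Proposition~\ref{prop:T}. We
prove the theorem in Sections~\ref{sec:forms} to~\ref{sec:tc}, and deduce
that $H_* TC(S) \to H_* TC(MU)$ is injective, with cokernel
$H_*(K(MU), K(S))$. In Section~\ref{sec:mu} we give a monomial basis for
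the unstable forms when $R$ is $MU$ or $BP$, and list $H_* TC(BP)$ in
degrees $* \le 4p^2-4p-2$ for $p$ odd.

We do not resolve the extension in Theorem~\ref{thm:main}. However, it is
not needed for passing to homotopy groups, as we show in
Section~\ref{sec:adams}.

\begin{theorem} \label{thm:ss}
Let $R$ be polynomial, and view $\Psi \colon Z \to Q$ as a complex of
$\cA_*$-comodules in codegrees $0$ and~$1$. There is a natural,
multiplicative and strongly convergent spectral sequence
$$
E_2^{s,k} = \Ext_{\cA_*}^{s,k}\bigl(\bF_p, Z \overset{\Psi}\to Q \bigr)
\Longrightarrow \pi_{k-s} TC(R) \,.
$$
Each of these hyper-$\Ext$ groups is finite.
\end{theorem}

The interest in $TC(MU)$ comes from the descent theorem of Dundas and
Rognes \cite{DR18}, which recovers $K(S)$ and $TC(S)$ from the
corresponding invariants of the smash powers of~$MU$. With this in view,
Rognes \cite{Rog20} calculated the $\sigma$-operator on $\pi_* THH(MU)$
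and $\pi_* THH(BP)$, which gives the first differential in their Tate
spectral sequences. For the truncations $BP\langle n \rangle$ much more is
known \cite{AR02}, \cite{HW22}, \cite{HRW22}, \cite{AK26}. Those
calculations are made modulo $(p, v_1, \dots, v_n)$, and for $MU$ there is
no corresponding finite coefficient spectrum.

The homological approach is due to Bruner and Rognes \cite{BR05}, who showed
that the spectral sequences for $T^-$ and~$T$ collapse after one
differential for $MU$ and $BP$. Lun{\o}e-Nielsen and Rognes continued it
with a proof of the Segal conjecture for $THH(MU)$ \cite{LNR11}. Their
recent paper \cite{LNR26} is the closest to ours. It identifies $T$ as an
$\cA$-module algebra for $MU$ and $BP$. It names the calculation of $\can$
and $\varphi$ as the main remaining step toward $H_* TC(MU)$, and announces
a sequel on that problem. We use their results on the Singer construction,
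recalled in Theorem~\ref{thm:singer}. We rederive their description of~$T$,
for all polynomial~$R$, because we need the exact position of $\can(T^-)$
inside it. The idea of discarding a high filtration on which
$\can - \varphi$ is invertible is standard, see \cite{BM94}
and~\cite{BMS19}. In homology this leaves only the two terms $Z$ and~$Q$.

\section{Differential forms and Steenrod operations} \label{sec:forms}

Fix a polynomial $R$, with generators $m_i$ in degree $2\ell_i$, and let
$X = THH(R)$. The functor $THH$ is symmetric monoidal
\cite[\S IV.2]{NS18}, so $X$ is an $E_2$ algebra in cyclotomic spectra. We
let $\bT$ act from the left. Its fundamental class acts on homology by a
differential and derivation $\sigma$, which commutes with the $P^r_*$,
cf.~\cite{AR05}. The following lemma is well known.

\begin{lemma} \label{lem:hkr}
$H_*(X; \bZ_{(p)}) = \bZ_{(p)}[m_i] \otimes E(\sigma m_i)$, and
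$\Omega = H_*(X)$ is its reduction modulo~$p$.
\end{lemma}

\begin{proof}
The skeleton spectral sequence is multiplicative, and its $E^2$-term is
$HH_*(\bZ_{(p)}[m_i]) = \bZ_{(p)}[m_i] \otimes E(\sigma m_i)$. It collapses,
because the generators have filtration at most~$1$. The abutment is
torsion-free and graded commutative, so its odd classes square to zero.
\end{proof}

Thus $\Omega$ is bigraded by form degree and weight, with $m_i$ and
$\sigma m_i$ of weight~$\ell_i$. The Bockstein acts trivially. Hence the
$P^r_*$ satisfy the Cartan formula, also for $p=2$. They preserve form
degree, and $P^r_*$ lowers weight by $r(p-1)$.

Let $B \subset Z \subset \Omega$ be the exact and the closed forms. By
Cartier's theorem \cite[Thm.~7.2]{Kat70}, the algebra $Z$ is generated by
$B$ and the classes $m_i^p$ and $m_i^{p-1} \sigma m_i$. Moreover, there is
a surjective algebra homomorphism $C \colon Z \to \Omega$ with kernel~$B$,
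such that
$$
C(f^p) = f \qquad\text{and}\qquad C(f^{p-1} \sigma f) = \sigma f
$$
for $f \in H_*(R)$. It preserves form degree and divides weight by~$p$.

\section{Homotopy fixed points and the Cartier operator} \label{sec:fixed}

\subsection{The residual circle action}
Let $Y = H \wedge X$. Write $\pi_* H^{h\bT} = \bF_p[t]$, where $t$ in
degree~$-2$ is the first Chern class. The ring $\pi_* H^{hC_p}$ is free
over $\bF_p[t]$ on $1$ and a class $u$ in degree~$-1$, with $u^2 = 0$ for
$p$ odd and $u^2 = t$ for $p=2$. By \cite[Lem.~IV.4.12]{NS18}, the map
$\can$ identifies $T$ with $T^-[t^{-1}]$, and
\begin{equation} \label{eq:split}
\pi_* Y^{hC_p} = T^- \oplus u T^- \,, \qquad
\pi_* Y^{tC_p} = T \oplus u T \,.
\end{equation}
We write $F$ for the maps to $\Omega = \pi_* Y$ that forget invariance.
There is a Gysin sequence
\begin{equation} \label{eq:gysin}
\dots \longto T^-_{*+2} \overset{t}\longto T^-_*
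\overset{F}\longto \Omega_* \overset{\delta}\longto T^-_{*+1}
\longto \dots \,,
\end{equation}
in which $F \delta = \pm\sigma$.

The action of $\bT/C_p$ gives a derivation $\bar\sigma$ on both rings
in~\eqref{eq:split}. It vanishes on $T^-$, hence also on~$T$. The class $u$
restricts nontrivially to the fiber of the principal $\bT/C_p$-bundle
$BC_p \to B\bT$, so we can take $\bar\sigma(u) = 1$, as in~\cite{LNR26}.
The projection onto the first summand in~\eqref{eq:split} is then
$$
\pi(a) = a - u \, \bar\sigma(a) \,.
$$
It is multiplicative for $p$ odd, while
$\pi(ab) = \pi(a)\pi(b) + t \, \bar\sigma(a) \bar\sigma(b)$ for $p=2$.

\subsection{Norm classes}
A class $m \in H_{2\ell}(R)$ is an $H$-module map
$\Sigma^{2\ell} H \to H \wedge R$. Its $p$-th tensor power over~$H$ defines
a class
$$
N(m) \in \pi_{2p\ell} (H \wedge R^{\wedge p})^{hC_p}
$$
that restricts to $m^{\otimes p}$. We use the same name for its image in
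$\pi_* Y^{hC_p}$ under the $C_p$-equivariant map $R^{\wedge p} \to X$. The
next lemma is a version of calculations in \cite{BR05} and~\cite{LNR11}.

\begin{lemma} \label{lem:norm}
$F(N(m)) = m^p$ and $F(\bar\sigma N(m)) = m^{p-1} \sigma m$.
\end{lemma}

\begin{proof}
The first formula holds because $R^{\wedge p} \to X$ induces the $p$-fold
product. For the second, lift $m$ to $\tilde m \in H_*(R; \bZ_{(p)})$, and
form $N(\tilde m)$ over $H\bZ_{(p)}$. The map
$F \colon (H\bZ_{(p)} \wedge X)^{hC_p} \to H\bZ_{(p)} \wedge X$ is
$\bT$-equivariant, where $\bT$ acts on the source through the degree~$p$
map $\bT \to \bT/C_p$. Hence
$$
p \, F(\bar\sigma N(\tilde m)) = \sigma F(N(\tilde m))
= \sigma(\tilde m^p) = p \, \tilde m^{p-1} \sigma \tilde m \,.
$$
By Lemma~\ref{lem:hkr} we may cancel~$p$, and then reduce modulo~$p$.
\end{proof}

Let $\Lambda = \can(T^-) \subset T$, so that $T$ is the union of the
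subgroups $t^{-k} \Lambda$.

\begin{proposition} \label{prop:pullback}
\leavevmode
\begin{enumerate}
\item $F$ induces an isomorphism $T^-/tT^- \cong Z$.
\item $\can$ restricts to an isomorphism $tT^- \cong t\Lambda$.
\item The rule $\gamma(\can(a)) = C(F(a))$ defines an algebra homomorphism
$\gamma \colon \Lambda \to \Omega$, which induces
$\Lambda/t\Lambda \cong \Omega$.
\item $(F, \can)$ is an isomorphism
$T^- \cong \{ (z, l) \in Z \times \Lambda \mid Cz = \gamma(l) \}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By~\eqref{eq:gysin}, $F(T^-) = \ker(\delta)$ is a subalgebra of $Z$
containing~$B$. The classes $\pi N(m_i)$ and $\bar\sigma N(m_i)$ lie
in~$T^-$. Since $F(u) = 0$, Lemma~\ref{lem:norm} shows that they map to
$m_i^p$ and $m_i^{p-1} \sigma m_i$. Hence $F(T^-) = Z$, which proves~(1).

If $F\delta(x) = 0$, then $x \in Z = \ker(\delta)$. Thus $F$ maps
$\im(\delta) = \ker(t)$ isomorphically to~$B$. In particular $\ker(t)$
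meets $tT^- = \ker(F)$ trivially, so all $t$-power torsion in $T^-$ is
annihilated by~$t$. This shows that $\ker(\can) = \ker(t)$, and
proves~(2). It also gives
$$
\Lambda/t\Lambda \cong T^-/(tT^- + \ker(t)) \cong Z/B \,,
$$
which is~(3). Finally, $(F, \can)$ is injective because $F$ is injective
on $\ker(\can)$. Given $(z, l)$ with $Cz = \gamma(l)$, choose $a$ with
$\can(a) = l$. Then $z - F(a)$ lies in $B = F(\ker(\can))$, so $a$ can be
adjusted to satisfy $F(a) = z$.
\end{proof}

Note that $tT^- = \ker(F)$ and its image $t\Lambda$ are $\cA$-submodules.
Moreover, $T^-$ and $\Lambda$ are $t$-adically complete in each degree.
Indeed, $Y^{h\bT}$ is the limit of the spectra $Y^{h\bT}/t^k$, and we have
just seen that $T^-$ has bounded $t$-torsion.

\section{The cyclotomic Frobenius map} \label{sec:frob}

\subsection{The Singer construction}
Let $\hat H = \pi_* H^{tC_p}$. For a bounded below right $\cA$-module $M$
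with trivial Bockstein action, define
$$
\epsilon \colon M \longto \hat H \otimes M \,, \qquad
\epsilon(x) = \sum_{r\ge0} \tau^r \otimes P^r_*(x) \,.
$$
We quote the following results, which build on \cite{LNR12} and are
summarized in \cite[\S1]{LNR26}.

\begin{theorem}[Lun{\o}e-Nielsen--Rognes] \label{thm:singer}
\leavevmode
\begin{enumerate}
\item The Singer construction $r_+(M) = \hat H \otimes M$ has a right
$\cA$-action such that the $\hat H$-module structure satisfies the Cartan
formula and $\epsilon$ is $\cA$-linear. If $\sigma$ is an $\cA$-linear
differential of degree~$1$ on~$M$, then the operations on the classes
$t^k[x] = t^k \otimes x - u t^k \otimes \sigma x$ are given
by~\eqref{eq:action}.
\item For bounded below spectra $E$ there is a natural $\hat H$-linear map
$$
\omega_E \colon \hat H \otimes H_*(E) \longto
\pi_* (H \wedge E^{\wedge p})^{tC_p} \,.
$$
The Tate spectral sequence for the target collapses, and for $|x| = 2w$ it
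detects $\omega_E(1 \otimes x)$ by a unit times
$t^{(p-1)w} \otimes x^{\otimes p}$. If the Bockstein acts trivially on
$H_*(E)$, then $\omega_E \circ \epsilon$ is the map induced by the Tate
diagonal.
\end{enumerate}
\end{theorem}

The unit in~(2) affects the equation $Cz = Vz$, so we determine it.

\begin{lemma} \label{lem:unit}
For $m \in H_{2\ell}(R)$ we have
$\tau^\ell \omega_R(1 \otimes m) = N(m) + t a$, where $a$ is in the image
of $\pi_* (H \wedge R^{\wedge p})^{hC_p}$.
\end{lemma}

\begin{proof}
We may assume $m \ne 0$. Choose a map $R \to \Sigma^{2\ell} H$ that takes
$m$ to the fundamental class. That class also comes from~$S^{2\ell}$, so by
naturality the unit for $m$ equals the unit for the generator $\iota$ of
$H_{2\ell}(S^{2\ell})$.

We have $\epsilon(\iota) = 1 \otimes \iota$, and the Tate diagonal of
$S^{2\ell}$ comes from the diagonal inclusion
$S^{2\ell} \subset (S^{2\ell})^{\wedge p}$. Its normal representation is
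$\ell$ copies of the reduced complex regular representation, with Euler
class
$$
\Bigl( \prod_{k=1}^{p-1} kt \Bigr)^\ell = (-t^{p-1})^\ell = \tau^{-\ell} \,.
$$
Hence $\tau^\ell \omega_R(1 \otimes m)$ and $N(m)$ are both detected by
$m^{\otimes p}$. Their difference has even degree and $H_*(R)$ is even, so
the difference has cohomological filtration at least~$2$. It is therefore
$t$ times a class from the homotopy fixed points.
\end{proof}

\subsection{A basis for the Tate construction}
The cyclotomic structure map $Y \to Y^{tC_p}$ induces an $\cA$-linear
algebra homomorphism
$$
\varphi_p \colon \Omega \longto \pi_* Y^{tC_p}
\qquad\text{with}\qquad
\varphi_p \, \sigma = \bar\sigma \, \varphi_p \,.
$$
On $H_*(R)$ it is the Tate diagonal followed by the map induced by
$R^{\wedge p} \to X$, by its construction in \cite[\S III.2]{NS18}.

The map $\epsilon \colon \Omega \to \bF_p[t^{-1}] \otimes \Omega$ is an
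algebra homomorphism commuting with~$\sigma$. Its $\bF_p[t^{-1}]$-linear
extension is the identity plus terms that lower weight, hence is an
automorphism. There is therefore a unique $\hat H$-linear map
\begin{equation} \label{eq:omega}
\omega \colon r_+(\Omega) \longto \pi_* Y^{tC_p}
\qquad\text{with}\qquad
\omega \circ \epsilon = \varphi_p \,.
\end{equation}
It is an algebra homomorphism, and satisfies
$\omega(1 \otimes \sigma x) = \bar\sigma \, \omega(1 \otimes x)$. It is
$\cA$-linear by Theorem~\ref{thm:singer}(1). By
Theorem~\ref{thm:singer}(2), its restriction to $\hat H \otimes H_*(R)$ is
induced by~$\omega_R$. For $x \in \Omega$ we define
$$
[x] = \pi \, \omega(1 \otimes x)
= \omega(1 \otimes x - u \otimes \sigma x) \in T \,.
$$
These classes do not depend on the choice of generators~$m_i$.

\begin{lemma} \label{lem:lead}
If $x$ has weight~$w$, then $\tau^w [x] \in \Lambda$ and
$\gamma(\tau^w [x]) = x$.
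\end{lemma}

\begin{proof}
The image of $\pi_* Y^{hC_p}$ in $\pi_* Y^{tC_p}$ is the subalgebra
$\Lambda' = \Lambda \oplus u\Lambda$. The composite
$\gamma\pi \colon \Lambda' \to \Omega$ is multiplicative at all primes,
since $\gamma(t) = 0$. We claim that $\tau^w \omega(1 \otimes x)$ lies in
$\Lambda'$ and is mapped to $x$ by~$\gamma\pi$. It suffices to check this
for the generators $m = m_i$ and $\sigma m$, of weight $\ell = \ell_i$.

By Lemma~\ref{lem:unit} we have $\tau^\ell \omega(1 \otimes m) = N(m) + ta$
with $a \in \Lambda'$. Applying $\bar\sigma$ gives
$$
\tau^\ell \omega(1 \otimes \sigma m)
= \bar\sigma N(m) + t \, \bar\sigma(a) \,,
$$
with $\bar\sigma(a) \in \Lambda$. By Lemma~\ref{lem:norm}, $\gamma\pi$
takes these two classes to $C(m^p) = m$ and
$C(m^{p-1} \sigma m) = \sigma m$.
\end{proof}

\begin{proposition} \label{prop:T}
Let $x$ range over a bihomogeneous basis of~$\Omega$, and let $w(x)$ be its
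weight.
\begin{enumerate}
\item The classes $t^k[x]$ with $k \ge -(p-1)w(x)$ form a topological basis
of~$\Lambda$.
\item The classes $t^k[x]$ with $k \le -(p-1)w(x)$ form a basis of
$T/t\Lambda$, and the others lie in $t\Lambda$.
\item The Steenrod operations are given by~\eqref{eq:action}.
\item $[x][y] = [xy]$ for $p$ odd, and
$[x][y] = [xy] + t[\sigma x \, \sigma y]$ for $p=2$.
\end{enumerate}
In particular, $T/t\Lambda \cong Q$ as right $\cA$-modules.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lead} and Proposition~\ref{prop:pullback}(3), the classes
$t^k[x]$ with $k + (p-1)w(x) = j$ form a basis of
$t^j\Lambda/t^{j+1}\Lambda$. This filtration of $T$ is exhaustive and
complete, which gives (1) and~(2). Claim~(3) follows from
Theorem~\ref{thm:singer}(1) and the $\cA$-linearity of~$\omega$. Claim~(4)
follows from the formulas for $\pi(ab)$.
\end{proof}

For $MU$ and $BP$, this recovers the identification in \cite{LNR26} of $T$
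with the construction called $C_+(\Omega; \sigma)$ there. We can now
describe both maps to be equalized.

\begin{theorem} \label{thm:maps}
As an $\cA$-module algebra, $T^-$ consists of the pairs
$(z, l) \in Z \times \Lambda$ with $Cz = \gamma(l)$. In these terms,
$$
\can(z, l) = l
\qquad\text{and}\qquad
\varphi(z, l) = \sum_{r\ge0} \tau^r [P^r_* z] \,.
$$
\end{theorem}

\begin{proof}
In view of Proposition~\ref{prop:pullback}(4), only the formula for
$\varphi$ remains. This map is obtained by taking $\bT$-homotopy fixed
points of $Y \to Y^{tC_p}$, and using the equivalence
$Y^{t\bT} \simeq (Y^{tC_p})^{h(\bT/C_p)}$ of \cite[Lem.~II.4.2]{NS18}. Its
composite with the inclusion $T \to \pi_* Y^{tC_p}$
of~\eqref{eq:split} is therefore $\varphi_p \circ F$. Since $\pi$ is left
inverse to that inclusion, \eqref{eq:omega} gives
$\varphi(z, l) = \pi \varphi_p(z) = \pi \omega \epsilon(z)$. This is the
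stated sum.
\end{proof}

\section{Topological cyclic homology} \label{sec:tc}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:maps}, $\varphi$ vanishes on $tT^- = \ker(F)$. By
Proposition~\ref{prop:pullback}(2), $\can - \varphi$ therefore maps $tT^-$
isomorphically onto $t\Lambda$. Hence it has the same kernel and cokernel
as the induced $\cA$-linear map
$$
Z \cong T^-/tT^- \longto T/t\Lambda \cong Q \,.
$$

We show that this map is~$\Psi$. Let $(z, l) \in T^-$, with $z$ of
weight~$w$. Since $\gamma(l) = Cz$, Lemma~\ref{lem:lead} gives
$l \equiv \tau^{w/p}[Cz]$ modulo $t\Lambda$. The form $P^r_* z$ has weight
$w - r(p-1)$, so the same lemma gives
$$
\tau^r [P^r_* z] \in t^{(p-1)(w - pr)} \Lambda \,.
$$
The terms of $\varphi(z, l)$ with $pr < w$ thus vanish in~$Q$. This
identifies the map with $\Psi$, and \eqref{eq:les} gives the short exact
sequence.

The map $\Psi$ preserves both degree and form degree, so its kernel is
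spanned by bihomogeneous forms. For $z$ of weight~$w$ we have
$$
\Psi(z) = \tau^{w/p}[Cz - Vz] - \sum_{pr > w} \tau^r [P^r_* z] \,.
$$
These terms involve distinct powers of~$t$, all within the range of
Proposition~\ref{prop:T}(2). Hence $\Psi(z) = 0$ if and only if $z$ is
unstable and $Cz = Vz$.

Finally, $H \wedge TC(R)$ is an equalizer of ring maps, so $\partial$ is a
map of right $H_* TC(R)$-modules. Here a class with image $z \in W$ acts on
$T$ through $\varphi$, that is, by $\sum_r \tau^r [P^r_* z]$. In particular,
the image of $\partial$ acts trivially on itself.
\end{proof}

The additive structure of $H_* TC(R)$ thus depends only on the algebra
$H_*(R)$ with its Steenrod operations. For $R = S$ we have $\Psi = 0$, and
obtain $\bF_p \oplus \Sigma^{-1} \bF_p[t^{-1}]$. This agrees with
$TC(S) \simeq S \vee \Sigma \mathbb{C}P^\infty_{-1}$ from~\cite{BHM93}.

\begin{lemma} \label{lem:functions}
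A closed $0$-form $z$ of weight $w>0$ with $Cz = Vz$ is zero.
\end{lemma}

\begin{proof}
We have $z = y^p$ with $y = Cz$. The Cartan formula gives
$V(y^p) = (Vy)^p$, so the hypothesis reads $y = (Vy)^p$. Then $y$ is closed
and $Cy = Vy$. Since $y$ has smaller positive weight, it is zero by
induction.
\end{proof}

\begin{corollary} \label{cor:K}
The homomorphism $H_* TC(S) \to H_* TC(R)$ is injective for every
polynomial~$R$. For $R = MU$ there is a short exact sequence of right
$\cA$-modules
$$
0 \to \Sigma^{-1} \frac{Q}{\Psi(Z) \oplus \bF_p[t^{-1}]}
\longto H_*(K(MU), K(S)) \longto W/\bF_p \to 0 \,.
$$
\end{corollary}

\begin{proof}
By naturality, injectivity amounts to $\Psi(Z) \cap \bF_p[t^{-1}] = 0$.
Since $\Psi$ preserves form degree and $\Psi(1) = 0$, it suffices to
consider a $0$-form $z$ of weight $w>0$. If $\Psi(z) \in \bF_p[t^{-1}]$,
then $Cz - Vz$ vanishes, since it has positive weight. So $z = 0$ by
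Lemma~\ref{lem:functions}.

The map $S \to MU$ is an isomorphism on $\pi_0$. Hence the cofibers of
$K(S) \to K(MU)$ and $TC(S) \to TC(MU)$ are equivalent \cite{DGM13}. The
sequence is the quotient of those in Theorem~\ref{thm:main} for $MU$
and~$S$.
\end{proof}

\section{Complex cobordism and the Brown--Peterson spectrum} \label{sec:mu}

\subsection{Unstable forms}
We can write $H_*(MU) = \bF_p[m_\ell \mid \ell\ge1]$, where
$m_{p^n-1} = \bar\xi_n$ generate $H_*(BP) \subset \cA_*$ and the remaining
$m_\ell$ are comodule primitive, as in \cite[\S1]{LNR26}. For $p=2$, read
$\xi_n$ and $\bar\xi_n$ as the squares of the usual generators. Let
$\lambda_n = \sigma\bar\xi_n$. This class is primitive, because $\bar\xi_n$
has coaction $\sum_i \bar\xi_i \otimes \bar\xi_{n-i}^{p^i}$ and $\sigma$
annihilates $p$-th powers.

Instability is best expressed in the unconjugated generators~$\xi_n$. For
$MU$, the algebra $\Omega$ has a basis of monomials $\xi^E g$. Here
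$\xi^E = \xi_1^{e_1} \xi_2^{e_2} \cdots$, and $g$ is a monomial in the
primitive classes $\lambda_n$, $m_\ell$ and $\sigma m_\ell$, where $\ell+1$
is not a power of~$p$. For $BP$, only the $\lambda_n$ occur in~$g$.
Applying $\sigma$ to the relation $\sum_i \xi_{n-i}^{p^i} \bar\xi_i = 0$
gives
\begin{equation} \label{eq:sigmaxi}
\sigma(\xi_n) = - \sum_{i=1}^n \xi_{n-i}^{p^i} \lambda_i \,,
\end{equation}
with $\xi_0 = 1$. The same sum, with $v_{j+1}$ in place of $\xi_j$, appears
in the formula for $\sigma(v_{n+1})$ in \cite[Thm.~1.1]{Rog20}.

The next result is a form of the classical description of excess in the
Milnor basis, cf.~\cite{Kra71}. Let $|E| = \sum_n e_n$.

\begin{proposition} \label{prop:unstable}
For $MU$ and $BP$, the monomials $\xi^E g$ with $|E| \le w(g)$ form a basis
for the unstable forms. On these,
$$
V(\xi^E g) = \begin{cases}
\xi_1^{e_2} \xi_2^{e_3} \cdots g & \text{if $|E| = w(g)$,} \\
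0 & \text{if $|E| < w(g)$.}
\end{cases}
$$
\end{proposition}

\begin{proof}
Milnor's coproduct formula gives
$\epsilon(\xi_n) = \xi_n + \tau^{p^{n-1}} \xi_{n-1}$, and
$\epsilon(g) = g$. The largest $r$ with $P^r_*(\xi^E g) \ne 0$ is therefore
$r = \sum_n e_n p^{n-1}$. It satisfies
$$
pr - w(\xi^E g) = |E| - w(g)
\qquad\text{and}\qquad
P^r_*(\xi^E g) = \xi_1^{e_2} \xi_2^{e_3} \cdots g \,.
$$
This last monomial and $r$ together determine $E$ and~$g$. Hence these top
terms cannot cancel in a linear combination, and both claims follow.
\end{proof}

\begin{remark}
If the cyclotomic structure map lifts to $X \to X^{hC_p}$, as it does for
spherical group rings \cite{BHM93}, then $\pi\varphi_p(x) \in \Lambda$ for
all~$x$. By Proposition~\ref{prop:T}, every form is then unstable. The
class $\xi_1$ is not unstable, so no such lift exists for $MU$ or~$BP$. The
terms of $\Psi$ with $pr > w$ record this difference.
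\end{remark}

\subsection{Low degrees}
Let $p$ be odd and $q = 2p-2$.

\begin{theorem} \label{thm:BP}
In degrees $* \le 4p^2 - 4p - 2$, a basis for $H_* TC(BP)$ is given by
those of the following classes that lie in this range. First, there are
lifts of
$$
\begin{array}{lll}
1 & \text{in degree $0$,} \\
\xi_1^a \lambda_1 & \text{in degree $(a+1)q + 1$,} & 0 \le a \le p-1, \\
\xi_1^a \lambda_2 + a \xi_1^{a-1} \xi_2 \lambda_1
	& \text{in degree $(a+p+1)q + 1$,} & 0 \le a \le p-2, \\
\xi_1^a \lambda_1 \lambda_2
	& \text{in degree $(a+p+2)q + 2$,} & 0 \le a \le p-3.
\end{array}
$$
Second, there are the classes
$$
\begin{array}{lll}
\partial(t^{-k}[1]) & \text{in degree $2k-1$,} & k \ge 0, \\
\partial(t^{-k}[\xi_1]) & \text{in degree $2k+q-1$,} & k > (p-1)^2, \\
\partial(t^{-k}[\lambda_1]) & \text{in degree $2k+q$,} & k \ge (p-1)^2,
\end{array}
$$
where in the last line we omit $k = a(p-1)$ for $p \le a \le 2p-2$.
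\end{theorem}

\begin{proof}
We calculate $\Psi$ in degrees below $2pq = 4p^2-4p$.
By~\eqref{eq:sigmaxi}, a basis for $Z$ in this range consists of the forms
in the first list, together with $\xi_1^p$ and $\xi_1^a \lambda_1$ for
$p \le a \le 2p-2$.

The forms in the first list are unstable by
Proposition~\ref{prop:unstable}. Only $1$ and $\xi_1^{p-1} \lambda_1$ among
them have weight divisible by~$p$. Both $C$ and $V$ take these two forms to
$1$ and $\lambda_1$, respectively. So the first list lies in~$W$. For the
remaining forms,
$$
\Psi(\xi_1^p) = \tau^{p-1}[\xi_1] - \tau^p[1]
\qquad\text{and}\qquad
\Psi(\xi_1^a \lambda_1) = - \tau^a [\lambda_1] \,.
$$
In this range $Q$ has the basis $t^{-k}[1]$ for $k \ge 0$, and
$t^{-k}[\xi_1]$ and $t^{-k}[\lambda_1]$ for $k \ge (p-1)^2$. The result now
follows from Theorem~\ref{thm:main}.
\end{proof}

\section{An Adams-type spectral sequence} \label{sec:adams}

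We filter the source and target of $\can - \varphi$ separately, as is done
for syntomic cohomology in \cite{BMS19} and~\cite{HRW22}, but along the
mod~$p$ Adams resolution.

\begin{proof}[Proof of Theorem~\ref{thm:ss}]
Consider the cosimplicial cyclotomic ring spectrum
$Y^n = H^{\wedge n+1} \wedge X$. Let $G^n_k$ be the equalizer of the two
maps of connective covers
$$
\can, \varphi \colon \bigl((Y^n)^{h\bT}\bigr)_{\ge k}
\longto \bigl((Y^n)^{t\bT}\bigr)_{\ge k} \,,
$$
and let $G_k = \Tot(G^\bullet_k)$. The Whitehead filtration is lax
monoidal, so the $G_k$ form a filtered ring spectrum. This gives a natural
multiplicative spectral sequence. Its term
$E_2^{s,k} = \pi_{k-s}(G_k/G_{k+1})$ is the $s$-th cohomology group of the
total complex of
\begin{equation} \label{eq:double}
\can - \varphi \colon \pi_k (Y^\bullet)^{h\bT}
\longto \pi_k (Y^\bullet)^{t\bT} \,.
\end{equation}

We identify this cohomology. As a module over its first factor,
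$H^{\wedge n+1}$ is a finite type sum, hence also a product, of suspensions
of~$H$. Homotopy fixed points preserve this product. So do homotopy orbits,
since the connectivities tend to infinity, and hence so does the Tate
construction. The proof of Theorem~\ref{thm:main} thus applies in each
cosimplicial degree. It shows that $\can - \varphi$ maps the cosimplicial
subgroup $\ker(F)$ isomorphically onto $\can(\ker(F))$. It also shows that
the quotient of~\eqref{eq:double} by this acyclic subcomplex is
$$
1 \otimes \Psi \colon \cA_*^{\otimes\bullet} \otimes Z
\longto \cA_*^{\otimes\bullet} \otimes Q \,.
$$
The cosimplicial operators are those of the cobar complexes. For $Z$ this
follows from the inclusion $Z \subset H_*(X)$. For $Q$, let $L$ be the
standard representation of~$\bT$, so that $F$ has fiber
$(\Sigma^{-L} Y^n)^{h\bT}$. The norm sequence identifies the cofiber of
$(\Sigma^{-L} Y^n)^{h\bT} \to (Y^n)^{t\bT}$ with
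$H^{\wedge n+1} \wedge X'$, where $X' = \Sigma^2 (\Sigma^{-L} X)_{h\bT}$.
This embeds $\cA_*^{\otimes\bullet} \otimes Q$ in the cobar complex of
$H_*(X')$. The $E_2$-term is therefore as stated. It is finite in each
bidegree, since $Z$ and $Q$ are bounded below and of finite type.

It remains to prove convergence. The spectrum $G^n_k$ is
$(k-1)$-connective, so the limit of the $G_k$ is trivial. Since $Z$ and $Q$
vanish in negative degrees, \eqref{eq:double} is an isomorphism for $k<0$.
Hence for $k \le 0$ we have
$G^n_k \simeq TC(Y^n) \simeq H^{\wedge n+1} \wedge TC(R)$. As $TC(R)$ is
bounded below and $p$-complete, it follows that $G_k \simeq TC(R)$ for
$k \le 0$. The spectral sequence thus converges conditionally. It converges
strongly by \cite[Thm.~7.1]{Boa99}, since its $E_2$-term is finite in each
bidegree.
\end{proof}

The product on $E_2$ is that of the homotopy equalizer of the two maps of
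cosimplicial algebras in~\eqref{eq:double}. It is therefore determined by
Proposition~\ref{prop:T} and Theorem~\ref{thm:maps}. By naturality, all of
these descriptions apply to the cosimplicial ring spectrum
$MU^{\wedge \bullet+1}$ used in~\cite{DR18}.

Three problems are left open. We have not determined the class of the
extension in Theorem~\ref{thm:main}, either of modules or of algebras. The
dimension of $W$ in any given degree is a finite calculation in linear
algebra, but we have no closed formula for it. Finally, the differentials
in Theorem~\ref{thm:ss} remain to be calculated.

\end{document}
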